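\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{Deciding denseness beyond supersolvable groups:\\ chief rank and Fitting length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Marion, Silva and Tracey proved that pro-supersolvable denseness is decidable for finitely generated subgroups of free groups. We determine how far this extends when supersolvability is relaxed to a bound on the rank of the chief factors, or to a bound on the Fitting length. Under any bound on the rank, denseness is decidable, and this holds in all finitely presented groups. For Fitting length at most $k$, denseness in a nonabelian free group of finite rank is decidable if and only if $k=1$. In particular, pro-metanilpotent denseness is undecidable in the free group of rank two.

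\section{Introduction}

Let $\bV$ be a pseudovariety of finite groups, that is, a class closed under subgroups, quotients and finite direct products. Following Hall \cite{Hall}, a group $\Gamma$ is given the pro-$\bV$ topology, in which the kernels of the homomorphisms to members of $\bV$ are basic neighbourhoods of the identity. A subgroup is \emph{$\bV$-dense} exactly when it maps onto each quotient of $\Gamma$ belonging to $\bV$.

For a finitely generated subgroup $H$ of a free group, five questions are listed in \cite{MST}. They ask for algorithms to decide whether $H$ is dense, whether $H$ is closed, whether its closure is finitely generated and whether a given element lies in the closure, and for an algorithm to compute a basis of the closure.

Closures are computable for $p$-groups \cite{RZ} and for nilpotent groups \cite{MSW}, and abelian and metabelian groups are treated in \cite{MSTmeta}. For the pseudovariety $\mathbf{Su}$ of supersolvable groups, Chen and Wu \cite{CW} showed that closures are finitely generated, and Marion, Silva and Tracey \cite[Theorem 1]{MST} showed that denseness is decidable. Wu \cite{Wu} has since studied, in rank two, the set of primes at which supersolvable denseness fails. On the negative side, Auinger and Steinberg \cite{AS} constructed decidable pseudovarieties of solvable groups whose extension problem for partial permutations is undecidable. Their examples were built for that purpose.

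The motivation in \cite{MST} is the pseudovariety $\bS$ of all finite solvable groups. Two standard chains lead from $\mathbf{Su}$ to $\bS$:
$$\mathbf{Su}=\bS_1\subset\bS_2\subset\bS_3\subset\cdots\qquad\text{and}\qquad \mathbf{Su}\subset\bN^2\subset\bN^3\subset\cdots.$$
Here $\bS_r$ consists of the finite solvable groups whose chief factors have rank at most $r$, and $\bN^k$ of those of Fitting length at most $k$. We settle the denseness problem for every term of both chains. Along the first, the theorem of \cite{MST} persists, and the ambient group need not be free.

\begin{thm}\label{t:rank}
\begin{enumerate}[\upshape(i)]
\item For each $r\geq1$ there is an algorithm which, given a finite presentation of a group $\Gamma$ and finitely many words generating a subgroup $H$, decides whether $H$ is $\bS_r$-dense in $\Gamma$.
\item There is no such algorithm for $\bS$.
\end{enumerate}
\end{thm}

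A finitely generated subgroup of a free group of infinite rank is never $\bS_r$-dense, so \cite[Theorem 1]{MST} is the case of (i) in which $r=1$ and $\Gamma$ is free. Our main result is that decidability is lost at the first step of the second chain, and at every later one.

\begin{thm}\label{t:main}
Let $F$ be a free group of finite rank $d\geq2$ and let $k\geq1$. It is decidable whether a given finitely generated subgroup of $F$ is $\bN^k$-dense if and only if $k=1$.

Moreover, $\bV$-denseness in $F$ is undecidable for every pseudovariety $\bV\subseteq\bN^2$ that contains all extensions of elementary abelian $7$-groups by nilpotent $\{2,3\}$-groups. An example is the pseudovariety of finite abelian-by-nilpotent groups.
\end{thm}

This leads to an answer to all five questions for $\bN^k$.

\begin{cor}\label{c:main}
Let $k\geq2$ and let $F$ be free of finite rank $d\geq2$. The $\bN^k$-closure of a finitely generated subgroup $H$ of $F$ is always finitely generated. However, no algorithm does any of the following:
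\begin{enumerate}[\upshape(i)]
\item given $H$, decides whether $H$ is $\bN^k$-closed;
\item given $H$ and $w\in F$, decides whether $w$ lies in the $\bN^k$-closure of $H$;
\item given $H$, computes a basis of that closure;
\item given two partial permutations of a finite set, decides whether they extend to permutations of a finite superset that generate a group in $\bN^k$.
\end{enumerate}
\end{cor}

The idea behind Theorem \ref{t:main} is that in a nilpotent group the $2$-elements commute with the $3$-elements. Given two commuting families of operators, finitely many linear equations on one vector can impose arbitrary algebra relations. This recalls Mihailova's use of a direct product of free groups \cite{Mih}. The difficulty is to realise arbitrary matrices using only $2$-groups, and again using only $3$-groups, by means of fixed expressions. This is done in Lemma \ref{l:univ}. Undecidability then comes from a theorem of Bridson and Wilton \cite{BW}.

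The paper is arranged as follows. Section \ref{s:p} contains notation and preliminary results, and Section \ref{s:poly} proves Theorem \ref{t:rank}(i). In Section \ref{s:lin} we encode finitely presented algebras by linear equations, and in Section \ref{s:tl} we encode such equations by subgroups of the free group of rank two. The remaining proofs are in Section \ref{s:proofs}.

\section{Preliminaries}\label{s:p}

Groups act on the left, algebras are associative with identity, and $[g,h]=ghg^{-1}h^{-1}$. Throughout, $\K=\Z/7\Z$. Note that $3$ has multiplicative order $6$ in $\K$.

For a finite group $G$, put $L_0(G)=G$ and let $L_{j+1}(G)$ be the last term of the lower central series of $L_j(G)$. Then $G\in\bN^k$ if and only if $L_k(G)=1$. A surjective homomorphism $G\to G_1$ maps $L_j(G)$ onto $L_j(G_1)$, and $L_j(K)\leq L_j(G)$ for $K\leq G$. A finite group lies in $\bS_r$ if and only if it has a series of normal subgroups whose factors are abelian and generated by at most $r$ elements.

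If $T$ is a permutation group on $\Delta$, then $C\wr T=C^\Delta\rtimes T$. For $o\in\Delta$ and $c\in C$, we write $c^{(o)}$ for the element of $C^\Delta$ with entry $c$ at $o$ and trivial entries elsewhere. We use the same notation for vectors. An action of $C$ on $W$ gives an action of $C\wr T$ on $W^\Delta$.

The first lemma is the reduction to primitive quotients from \cite[Lemma 4.4]{MST}, where it is credited to Garonzi.

\begin{lemma}\label{l:aff}
Let $\bV\subseteq\bS$ be a pseudovariety and let $H\leq\Gamma$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $H$ is not $\bV$-dense in $\Gamma$.
\item $\Gamma$ acts on a finite set through a group in $\bV$, and some point is fixed by $H$ but not by $\Gamma$.
\item $\Gamma$ maps onto a group $G=M\rtimes G_0\in\bV$ of affine transformations of a nonzero finite vector space $M$ over a prime field, where $G_0\leq\GL(M)$ is irreducible and $H$ fixes $0$.
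\end{enumerate}
In {\upshape(iii)}, the translation group $M$ is the Fitting subgroup of $G$.
\end{lemma}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). If (i) holds, the image of $H$ in some quotient belonging to $\bV$ lies in a maximal subgroup. The action on the cosets of that subgroup is primitive and solvable. Such an action has the form (iii), with Fitting subgroup $M$; see \cite[A.15.6]{DH}.
\end{proof}

We use two results on decidability.

\begin{theorem}[{\cite{Ax}; see also \cite[Theorem 3.2, Corollary 3.7]{MST}}]\label{t:ax}
It is decidable whether a finite set of polynomials over $\Z$ has a common root modulo some prime.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{BW}}]\label{t:bw}
It is undecidable whether a finitely presented group has a nontrivial finite quotient.
\end{theorem}

\begin{corollary}\label{c:alg}
It is undecidable whether a finitely presented $\K$-algebra has a nonzero finite module.
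\end{corollary}

\begin{proof}
Let $Q$ be a finitely presented group with generators $g_1,\dots,g_n$. We can test whether $Q$ is perfect, and if it is not then it has a nontrivial finite quotient. So Theorem \ref{t:bw} remains true for perfect groups, and we take $Q$ perfect. Let $R$ be obtained from $\K Q$ by adjoining noncommuting generators $Z_1,\dots,Z_n$ and the relation $\sum_i(g_i-1)Z_i=1$.

On a nonzero finite $R$-module, $Q$ acts nontrivially, so $Q$ has a nontrivial finite quotient. Conversely, a nontrivial finite quotient of $Q$ is not a $7$-group, so it has a nontrivial irreducible module $U$ over $\K$. Then $\sum_i(g_i-1)U$ is a nonzero submodule, and so equals $U$. The components of a linear right inverse of the map $U^n\to U$, $(u_i)\mapsto\sum_i(g_i-1)u_i$, give an action of the $Z_i$ that makes $U$ an $R$-module.
\end{proof}

The next lemma will let us pass from Fitting length $2$ to Fitting length $m+2$.

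\begin{lemma}\label{l:T}
For each $m\geq0$ there are a transitive permutation group $T=\langle\alpha,\beta\rangle$ on a finite set $\Delta$ and a point $o\in\Delta$ fixed by $\alpha$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item $L_m(T)=1$ and $|T|$ is coprime to $42$.
\item If $C$ is a finite group of order coprime to $|T|$ and $c\in C$, then $L_m(C\wr T)$ contains an element of $C^\Delta$ whose entry at $o$ is $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=0$ let $\Delta$ be a point. Let $m\geq1$. We first show that (ii) holds for any transitive $T$ with $T_*:=L_{m-1}(T)\neq1$. Put $B=C^\Delta$. The normal subgroup $L_{m-1}(C\wr T)$ contains $T_*$, and hence $[B,T_*]$. By coprime action, $[[B,T_*],T_*]=[B,T_*]$. Therefore $[B,T_*]\leq L_m(C\wr T)$. As $T_*$ is a nontrivial normal subgroup of a transitive group, some $\tau\in T_*$ moves $o$. The element $[c^{(o)},\tau]$ then has entry $c$ at $o$.

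It remains to construct $T=\langle\alpha,\beta\rangle$ of Fitting length exactly $m$ and of order coprime to $42$. We also arrange that $\alpha$ has two fixed points. For $m=1$, take $\Z/5\Z$ acting regularly, with $\alpha=1$. Suppose that $T$ has been constructed for $m$, and that $\alpha$ fixes $o\neq o'$. Choose a prime $\ell$ not dividing $42|T|$ and a cyclic group $\langle c\rangle$ of order $\ell$. Let $T'=\langle c\rangle\wr T$ act on $\langle c\rangle\times\Delta$. It has Fitting length $m+1$, by (ii) for $T$. The elements $\alpha$ and $c^{(o')}$ commute and have coprime orders, so $\alpha'=\alpha c^{(o')}$ and $\beta$ generate $T'$. Finally, $\alpha'$ fixes the $\ell$ points above $o$.
\end{proof}

\section{Chief factors of bounded rank}\label{s:poly}

As in \cite{MST}, we reduce denseness to systems of polynomial equations modulo a prime.

By a theorem of Mal'cev \cite[15.1.4]{Rob}, a solvable linear group of degree $n$ over an algebraically closed field has a triangularisable normal subgroup whose index is bounded in terms of $n$. An irreducible subgroup of $\GL_n(q)$, with $q$ prime, has no nontrivial normal $q$-subgroup, so in such a group a triangularisable normal subgroup is abelian. Fix $r$. It follows that there is a constant $\mu$ such that every irreducible solvable subgroup of $\GL_n(q)$, with $n\leq r$ and $q$ prime, has an abelian normal subgroup of index at most $\mu$.

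\begin{lemma}\label{l:rank}
A subgroup $H$ of $\Gamma$ fails to be $\bS_r$-dense if and only if there are an epimorphism $\pi:\Gamma\to Q$ with $Q\in\bS_r$ and $|Q|\leq\mu$, a prime $q$, an integer $1\leq n\leq r$ and an affine action of $\Gamma$ on $(\Z/q\Z)^n$ such that:
\begin{enumerate}[\upshape(a)]
\item $0$ is fixed by $H$ but not by $\Gamma$;
\item the linear parts of the elements of $\ker\pi$ commute with each other.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H$ is not dense, take the action in Lemma \ref{l:aff}(iii). There $M$ is a chief factor of $G$, so it has dimension at most $r$. Let $Q$ be the quotient of $G_0$ by an abelian normal subgroup of index at most $\mu$.

Conversely, suppose that (a) and (b) hold, and let $\lambda(g)$ be the linear part of $g\in\Gamma$. The span $M'$ of the orbit of $0$ is nonzero. It is invariant under $\lambda(\Gamma)$, because $\lambda(g)(h\cdot0)=gh\cdot0-g\cdot0$. Let $M''$ be a maximal proper $\lambda(\Gamma)$-invariant subspace of $M'$. The induced affine action on $M'/M''$ still satisfies (a) and (b), so we may assume that $\lambda$ is irreducible.

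Now the abelian normal subgroup $B=\lambda(\ker\pi)$ of $\lambda(\Gamma)$ has order prime to $q$. It is therefore diagonalisable over the algebraic closure, and so is generated by at most $n$ elements. The image of $\Gamma$ in the affine group has a normal series whose factors are a subgroup of $(\Z/q\Z)^n$, the group $B$, and a quotient of $Q$. Hence this image lies in $\bS_r$, and Lemma \ref{l:aff} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rank}(i)]
Let $X$ be the given generating set of $\Gamma$. We list the finitely many pairs $(\pi,n)$ allowed in Lemma \ref{l:rank}, and compute Schreier generators for each $\ker\pi$. For $x\in X$, introduce $n\times n$ matrices $A_x,A'_x$ and vectors $v_x,v'_x$ whose entries are indeterminates. Impose $A_xA'_x=1$, and let $x$ act by $v\mapsto A_xv+v_x$.

The following conditions are polynomial equations over $\Z$ that do not depend on $q$: the relators act trivially; the generators of $H$ fix $0$; and the linear parts of the generators of $\ker\pi$ commute. The condition that $\Gamma$ moves $0$ is expressed by $\sum_x (v'_x)^{\mathsf T}v_x=1$. By Lemma \ref{l:rank}, $H$ is not dense if and only if one of these finitely many systems has a root modulo some prime. This is decidable by Theorem \ref{t:ax}.
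\end{proof}

\section{Systems of linear equations over nilpotent groups}\label{s:lin}

\begin{defn}\rm
A \emph{typed alphabet} is a finite set $A=A_2\sqcup A_3$. We write $p(x)=p$ for $x\in A_p$. A \emph{representation} of $A$ is a finite $\K$-vector space $M$ together with an element of $\GL(M)$ for each letter. It is
\begin{itemize}
\item \emph{nilpotent} if $A_2$ generates a $2$-group, $A_3$ generates a $3$-group, and these two groups commute;
\item \emph{split} if $M=M_2\otimes M_3$, where the letters of $A_p$ act on the factor $M_p$, have order dividing $p$, and generate a $p$-group.
\end{itemize}
A \emph{system} is a finite subset $\Sigma$ of the free algebra $\K\langle A\rangle$. A \emph{solution} of $\Sigma$ in $M$ is a \emph{nonzero} vector $v$ with $fv=0$ for all $f\in\Sigma$.
\end{defn}

Fix $n\geq1$. For $p\in\{2,3\}$, consider the following letters of type $p$:
\begin{equation}\label{e:letters}
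c_{p,0},\ c_{p,1},\ c_{p,2},\qquad e_{p,i,j}\quad(0\leq i\leq n,\ 1\leq j\leq6).
\end{equation}
Put $\gamma_{p,1}=c_{p,1}c_{p,0}$, $\gamma_{p,2}=c_{p,2}c_{p,0}$ and $D_{p,i}=\sum_{j=1}^6e_{p,i,j}$. In any representation in which $1-3\gamma_{p,1}$ and $1-3\gamma_{p,2}$ are invertible, define
$$\xi_{p,i}=D_{p,0}\,(1-3\gamma_{p,2})^{-1}\,D_{p,i}\,(1-3\gamma_{p,1})^{-1}\qquad(1\leq i\leq n).$$
Note that
\begin{equation}\label{e:inv}
\text{$1-3g$ is invertible whenever $g\in\GL(M)$ has order not divisible by $6$,}
\end{equation}
since $3^{-1}$ is then not an eigenvalue of $g$. In particular, the $\xi_{p,i}$ are defined in every nilpotent representation.

The next lemma shows that these fixed expressions realise all tuples of matrices, of all sizes. Its last sentence is needed only for Theorem \ref{t:rank}(ii).

\begin{lemma}\label{l:univ}
Let $p\in\{2,3\}$ and let $X_1,\dots,X_n$ be endomorphisms of a finite $\K$-vector space $U$. Then the letters \eqref{e:letters} can be made to act on a finite space $M_p\supseteq U$, as elements of order dividing $p$ that generate a $p$-group, so that $\xi_{p,i}u=X_iu$ for all $i$ and all $u\in U$. Moreover, there is $\theta_p\in\GL(M_p)$ which generates a solvable group together with the letters and satisfies $\theta_p\gamma_{p,j}\theta_p^{-1}=\gamma_{p,j}^{5-p}$ for $j=1,2$.
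\end{lemma}

\begin{proof}
After adding a summand on which the $X_i$ vanish, we may assume that $N=\dim U$ is a power of $p$. Let $V$ have basis $\varepsilon_{g,h}$, where $g,h\in\Z/N\Z$. Identify $U$ with the span of the $\varepsilon_{h,h}$, and write $X_i\varepsilon_{h,h}=\sum_gX_i(g,h)\varepsilon_{g,g}$. Define
$$\sigma_1\varepsilon_{g,h}=\varepsilon_{g+1,h},\qquad\sigma_2\varepsilon_{g,h}=\varepsilon_{g,h+1}.$$
As $6\nmid N$, we have $3^N\neq1$, and
$$(1-3\sigma_j)^{-1}=\sum_{t=0}^{N-1}\kappa(t)\sigma_j^t,\qquad\text{where}\quad\kappa(t)=\frac{3^t}{1-3^N}\neq0.$$
We view $\kappa$ as a function on $\Z/N\Z$.

Let $E_0$ be the diagonal projection of $V$ onto $U$. For $1\leq i\leq n$, let $E_i$ be the diagonal operator that multiplies $\varepsilon_{g,h}$ by $X_i(g,h)\kappa(g-h)^{-2}$. Then
\begin{align*}
E_i(1-3\sigma_1)^{-1}\varepsilon_{h,h}&=\sum_gX_i(g,h)\kappa(g-h)^{-1}\varepsilon_{g,h},\\
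E_0(1-3\sigma_2)^{-1}\varepsilon_{g,h}&=\kappa(g-h)\varepsilon_{g,g}.
\end{align*}
Hence $E_0(1-3\sigma_2)^{-1}E_i(1-3\sigma_1)^{-1}$ agrees with $X_i$ on $U$.

Let $\zeta\in\K^*$ have order $p$. The elements $6+t(\zeta-1)$, for $0\leq t\leq6$, exhaust $\K$. So each $E_i$ is a sum of six diagonal operators $E_{i,1},\dots,E_{i,6}$ with diagonal entries in $\{1,\zeta\}$. These operators and $\sigma_1,\sigma_2$ lie in the monomial $p$-group $P=\langle\zeta\rangle\wr(\Z/N\Z)^2$.

It remains to express the shifts by elements of order $p$. Let $M_p=V^p$, with $V$ as its first summand, and let $\nu$ permute the summands cyclically. Let $\hat\sigma_j$ act as $\sigma_j$ on the first summand, as $\sigma_j^{-1}$ on the second, and trivially on the third if there is one. The components of $\hat\sigma_j$ commute and have product $1$, so $(\hat\sigma_j\nu)^p=1$. Assign
$$c_{p,0}\mapsto\nu^{-1},\qquad c_{p,j}\mapsto\hat\sigma_j\nu\quad(j=1,2),\qquad e_{p,i,j}\mapsto(E_{i,j},1,\dots,1).$$
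These elements have order dividing $p$ and lie in the $p$-group $P\wr\langle\nu\rangle$. The word $\gamma_{p,j}$ acts as $\hat\sigma_j$. Thus $\gamma_{p,j}$ and $D_{p,i}$ preserve $V$ and act there as $\sigma_j$ and $E_i$, which proves the first assertion.

Finally, $5-p$ is a unit modulo $N$. Let $\theta_p$ act on each summand by $\varepsilon_{g,h}\mapsto\varepsilon_{(5-p)g,(5-p)h}$. It normalises $P\wr\langle\nu\rangle$ and conjugates $\hat\sigma_j$ to $\hat\sigma_j^{5-p}$.
\end{proof}

\begin{proposition}\label{p:sys}
There is an algorithm which, given $R=\K\langle X_1,\dots,X_n\rangle/(\rho_1,\dots,\rho_l)$, constructs a typed alphabet $A$ containing the letters \eqref{e:letters} and a system $\Sigma$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item Suppose that $\Sigma$ has a solution in a representation in which letters of different types commute and the four operators $1-3\gamma_{p,j}$ are invertible, for instance in a nilpotent representation. Then $R$ has a nonzero finite module.
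\item Suppose that $R$ has a nonzero finite module. Then $\Sigma$ has a solution in a split representation $M_2\otimes M_3$. Moreover, for each $p$ there is $\theta_p\in\GL(M_p)$ as in the last sentence of Lemma \ref{l:univ}.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the following equations in an unknown vector $v_0$:
\begin{equation}\label{e:star}
\xi_{2,i}v_0=\xi_{3,i}v_0\quad(1\leq i\leq n),\qquad\rho_j(\xi_{2,1},\dots,\xi_{2,n})v_0=0\quad(1\leq j\leq l).
\end{equation}
We first remove the inverses. Evaluate each monomial from right to left. Whenever an operator $(1-3\gamma)^{-1}$ is to be applied to an expression $u$ in the unknowns introduced so far, introduce a new unknown $v_h$ and the equation $(1-3\gamma)v_h=u$. By adding further unknowns with equations $v_h=0$, we may index the unknowns by an elementary abelian $2$-group $J$, with $v_0$ indexed by $0$. We obtain finitely many equations
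\begin{equation}\label{e:many}
\sum_{h\in J}f_{i,h}v_h=0,\qquad f_{i,h}\in\K\langle A\rangle.
\end{equation}
Whenever the four operators $1-3\gamma_{p,j}$ are invertible, $(v_h)\mapsto v_0$ is a linear bijection from the tuples satisfying \eqref{e:many} to the vectors satisfying \eqref{e:star}.

Next we pass to a single unknown. Add letters $z$ and $\pi_h$ $(h\in J)$ of type $2$, and put $\omega=(1-z)/2$. Let $\Sigma$ consist of the elements
$$\sum_{h\in J}f_{i,h}\,\omega\pi_h\quad\text{(one for each $i$)}\qquad\text{and}\qquad1-\sum_{h\in J}\pi_h\omega\pi_h.$$

(i) Let $v$ be a solution. The vectors $v_h=\omega\pi_hv$ satisfy \eqref{e:many}. They are not all zero, since $v=\sum_h\pi_hv_h$. So $v_0$ is nonzero and satisfies \eqref{e:star}. Every $\xi_{2,i}$ commutes with every $\xi_{3,j}$, and so induction on $t$ gives
$$\xi_{2,i_1}\cdots\xi_{2,i_t}v_0=\xi_{3,i_t}\cdots\xi_{3,i_1}v_0.$$
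Let $U\neq0$ be the span of all these vectors. The left side shows that $U$ is invariant under the $\xi_{2,i}$. The operator $\rho_j(\xi_{2,1},\dots,\xi_{2,n})$ kills $v_0$ and commutes with the $\xi_{3,i}$, so the right side shows that it kills $U$. Thus $U$ is an $R$-module.

(ii) Let $U$ be a nonzero finite $R$-module with basis $u_1,\dots,u_t$, and regard the $X_i$ as matrices. Apply Lemma \ref{l:univ} to the $X_i$ with $p=2$, and to their transposes with $p=3$. The nonzero vector $v_0=\sum_ju_j\otimes u_j\in M_2\otimes M_3$ satisfies \eqref{e:star}, because $(X_i\otimes1)v_0=(1\otimes X_i^{\mathsf T})v_0$. Let $(v_h)$ be the corresponding tuple satisfying \eqref{e:many}.

Replace $M_2$ by $\K^J\otimes M_2$, where $\K^J$ has basis $(\varepsilon_h)_{h\in J}$. The old letters of type $2$, and $\theta_2$, act on the second factor. The new letters act on the first: $\pi_h\varepsilon_g=\varepsilon_{g+h}$, while $z$ negates $\varepsilon_0$ and fixes the other basis vectors. They have order dividing $2$ and generate a $2$-group, so the representation is still split and $\theta_2$ keeps its properties. Now $\omega$ is the projection onto $\K\varepsilon_0$, and $\sum_h\pi_h\omega\pi_h=1$. The vector $v=\sum_h\varepsilon_h\otimes v_h$ satisfies $\omega\pi_hv=\varepsilon_0\otimes v_h$, so it is a solution of $\Sigma$.
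\end{proof}

\section{A technical lemma}\label{s:tl}

We now turn a system into a subgroup. To work with only two generators, we store the letters in different coordinates of a wreath product, as in the embedding theorem of Neumann and Neumann \cite{NN}.

\begin{lemma}\label{l:tech}
Fix $k\geq2$ and let $F$ be free on $\{a,b\}$. There is an algorithm which, given a typed alphabet $A\neq\emptyset$ and a system $\Sigma$, constructs a finite generating set of a subgroup $H\leq F$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item If $\Sigma$ has a solution in a split representation, then $H$ is not $\bN^k$-dense. For $k=2$, this is witnessed by an extension of an elementary abelian $7$-group by a nilpotent $\{2,3\}$-group.
\item If $H$ is not $\bN^k$-dense, then $\Sigma$ has a solution in a nilpotent representation.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=k-2$ and take $T,\Delta,\alpha,\beta,o$ from Lemma \ref{l:T}. We define $H$ by means of a finite graph whose edges are labelled by elements of $F$.

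\medskip\noindent\emph{The vertices.}
Let $\Pi$ be the free product of the groups $\langle x\mid x^{p(x)}\rangle$, for $x\in A$. A bar denotes the natural map $\K\langle A\rangle\to\K\Pi$. Let $\mathcal U$ consist of the empty word and all suffixes of the words occurring in elements of $\Sigma$. For $x\in A$, put
$$\mathcal B_x=\{x^iu:\ 0\leq i<p(x),\ u\in\mathcal U\},\qquad\mathcal B=\bigcup_{x\in A}\mathcal B_x.$$
Let $W_x$ and $W$ be the subspaces of $\K\Pi$ spanned by the images of $\mathcal B_x$ and $\mathcal B$. Then $W_x$ is invariant under left multiplication by $x$, and $\bar f\in W$ for $f\in\Sigma$. The vertex set is the finite vector space $Y=W^\Delta$.

\medskip\noindent\emph{The labels.}
Let $s$ be a new symbol, acting on $W$ as $-1$. Number the elements of $A_2\cup\{s\}$ as $x_{2,1},\dots,x_{2,n_2}$, and those of $A_3$ as $x_{3,1},\dots,x_{3,n_3}$. Choose a power $N_p>n_p$ of $p$, and put $N=N_2N_3$.

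For $e=2,3,7,|T|$, choose $j$ with $j\equiv1$ modulo $e$ and $j\equiv0$ modulo $42|T|/e$. Call the four resulting powers $a^j$ respectively $a_2,a_3,a_7,a_T$. In the same way, the coprime factorisation $N\cdot|T|$ gives powers $b_N$ and $b_T$ of $b$. Put
$$\lambda(x_{p,i})=b_N^{-i}\,a_p\,b_N^{i},$$
extend $\lambda$ multiplicatively to words, and put $t(w)=\lambda(w)\,a_7\,\lambda(w)^{-1}$.

\medskip\noindent\emph{The edges.} These are the following.
\begin{enumerate}[(E1)]
\item $y\to\alpha y$ labelled $a_T$, and $y\to\beta y$ labelled $b_T$, for $y\in Y$.
\item $y\to s^{(o)}y$ labelled $\lambda(s)$, for $y\in Y$.
\item $y\to y+\bar w^{(o)}$ labelled $t(w)$, for $y\in Y$ and $w\in\mathcal B$.
\item $y\to x^{(o)}y$ labelled $\lambda(x)$, for $x\in A$ and $y\in W_x^\Delta$.
\item $0\to\bar f^{(o)}$ labelled $1$, for $f\in\Sigma$.
\item Two loops at $0$, labelled $a^7$ and $b$.
\end{enumerate}
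The graph is connected by (E1) and (E3). Its labels include $a_7$, $a^7$ and $b$, so they generate $F$.

The label of a path is the product, from right to left, of the labels of its edges, inverted for edges traversed backwards. Let $H$ be the group of labels of closed paths at $0$. A spanning tree yields a finite generating set of $H$. If $F$ acts on a set $\Omega$, then $H$ fixes a point of $\Omega$ if and only if that point is $\psi(0)$ for some map $\psi:Y\to\Omega$ satisfying
\begin{equation}\label{e:psi}
\psi(y')=g\cdot\psi(y)\quad\text{for every edge $y\to y'$ with label $g$.}
\end{equation}

\medskip\noindent\emph{Proof of {\upshape(i)}.}
Let $v$ be a solution in a split representation $M=M_2\otimes M_3$, and let $s$ act on $M_2$ as $-1$. Let $\hat M_p$ be the direct sum of copies of $M_p$ indexed by $\Z/N_p\Z$, and identify $M_p$ with summand $0$. Let $\hat b_p$ shift summand $i$ to summand $i+1$. Let $\hat a_p$ act as $x_{p,i}$ on summand $i$ for $1\leq i\leq n_p$, and trivially on the other summands. Then:
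\begin{itemize}
\item $P_p=\langle\hat a_p,\hat b_p\rangle$ is a $p$-group, and $\hat a_p^{\,p}=1$;
\item $\hat a_p$ fixes $M_p$ pointwise;
\item $\hat b_p^{-i}\hat a_p\hat b_p^{i}$ preserves $M_p$ and acts on it as $x_{p,i}$.
\end{itemize}

The group $P=P_2\times P_3$ acts on $\hat M=\hat M_2\otimes\hat M_3\supseteq M$. Let $\tau$ be the translation of $\hat M$ by $v$. It commutes with $\hat a_2$ and $\hat a_3$, as these fix $v$. Let $F$ act on $\hat M^\Delta$ by
$$a\mapsto\alpha\cdot(\hat a_2\hat a_3\tau)^{(o)},\qquad b\mapsto\beta\cdot(\hat b_2\hat b_3,\dots,\hat b_2\hat b_3).$$
In each product the factors commute; for $a$, this uses $\alpha o=o$. Hence $a_T$, $a_2$, $a_3$, $a_7$ act as $\alpha$, $\hat a_2^{(o)}$, $\hat a_3^{(o)}$, $\tau^{(o)}$. Also $b_T$ acts as $\beta$, and $b_N$ acts as $\hat b_2\hat b_3$ in every coordinate.

It follows that, for $x\in A\cup\{s\}$, the element $\lambda(x)$ acts linearly and agrees with $x^{(o)}$ on $M^\Delta$. So $t(w)$ acts as the translation by $(wv)^{(o)}$. The elements $a^7$ and $b$ act linearly. Since the representation is split, $M$ is a $\K\Pi$-module, and we may define $\psi(y)=(y_\delta v)_{\delta\in\Delta}$. The preceding remarks give \eqref{e:psi} for all edges other than (E5), and for these it says that $fv=0$.

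Thus $H$ fixes $0$, whereas $a$ does not. The action is through $(\hat M\rtimes P)\wr T$, which has Fitting length at most $2+m=k$. For $k=2$ this group is $\hat M\rtimes P$. Now apply Lemma \ref{l:aff}.

\medskip\noindent\emph{Proof of {\upshape(ii)}.}
Take $G=M\rtimes G_0\in\bN^k$ as in Lemma \ref{l:aff}(iii), and let $\psi:Y\to M$ satisfy \eqref{e:psi} with $\psi(0)=0$. The map $\psi$ is not identically zero, since otherwise every label, and hence all of $F$, would fix $0$. The normal subgroup $L_{m+1}(G)$ is nilpotent, so it consists of translations. Consequently $L_{m+1}(G_0)=1$, and $L_m(G_0)$ is nilpotent.

We use the following observation.
\begin{quote}
$(*)$ Let $\sigma_i$ be permutations of a subset $Y'\subseteq Y$, and let $g_i\in G$ satisfy $\psi\sigma_i=g_i\psi$ on $Y'$. Let $D$ and $K$ be the groups generated by the $\sigma_i$ and the $g_i$. Then for each $\sigma\in L_j(D)$ there is $g\in L_j(K)$ with $\psi\sigma=g\psi$ on $Y'$.
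\end{quote}
Indeed, let $E\leq D\times K$ be generated by the pairs $(\sigma_i,g_i)$. Every $(\sigma,g)\in E$ satisfies $\psi\sigma=g\psi$ on $Y'$, and $L_j(E)$ projects onto both $L_j(D)$ and $L_j(K)$.

We first show that $\psi$ is linear. Let $D$ be generated by the permutations of $Y$ in (E1)--(E3). It contains $\langle s\rangle\wr T$ and all translations of $Y$. By Lemma \ref{l:T}, $L_m(D)$ contains an element $\sigma\in\langle s\rangle^\Delta$ with entry $s$ at $o$. The commutator of the translation by $w^{(o)}$ with $\sigma$ is the translation by $2w^{(o)}$. As $2$ is invertible in $\K$, the group of translations $W^{(o)}$ satisfies $[W^{(o)},\sigma]=W^{(o)}$. It therefore lies in the normal subgroup $L_m(D)$, and then in every term of the lower central series of $L_m(D)$. Conjugating by $T$, we find that $L_{m+1}(D)$ contains all translations of $Y$.

By $(*)$, for each $y\in Y$ there is a vector $u_y\in M$ with $\psi(y'+y)=\psi(y')+u_y$ for all $y'$. Taking $y'=0$ gives $u_y=\psi(y)$. So $\psi$ is additive. As $\psi\neq0$, the space $M$ has characteristic $7$ and $\psi$ is $\K$-linear.

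Define $\varphi:W\to M$ by $\varphi(w)=\psi(w^{(o)})$. The permutations $\alpha$, $\beta$ and $x^{(o)}$ $(x\in A)$ fix $0$, so the labels $a_T$, $b_T$ and $\lambda(x)$ act through $G_0$. If $\varphi$ were zero, then by (E1) and the transitivity of $T$ the map $\psi$ would vanish on every coordinate subspace. Hence $\varphi\neq0$.

Let $x\in A$. The permutations $\alpha,\beta,x^{(o)}$ of $W_x^\Delta$ generate $\langle x\rangle\wr T$. By Lemma \ref{l:T} and $(*)$, there is $g_x\in L_m(G_0)$ such that
\begin{equation}\label{e:gx}
g_x\varphi(w)=\varphi(xw)\quad\text{for all }w\in W_x.
\end{equation}
Thus $g_x$ preserves $\varphi(W_x)$ and acts on it with order dividing $p(x)$. So \eqref{e:gx} remains true when $g_x$ is replaced by its $p(x)$-part. After this replacement, $x\mapsto g_x$ is a nilpotent representation of $A$ on $M$, because $L_m(G_0)$ is a nilpotent group.

Put $v=\varphi(1)$. By \eqref{e:gx} and induction on length, $wv=\varphi(\bar w)$ for all $w\in\mathcal U$, and then for all $w\in\mathcal B$. As $\varphi\neq0$, we get $v\neq0$. For $f\in\Sigma$, the edge (E5) gives $fv=\varphi(\bar f)=\psi(0)=0$. So $v$ is a solution.
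\end{proof}

\section{The proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Maximal subgroups of finite nilpotent groups are normal of prime index. So $H$ is $\bN^1$-dense if and only if it maps onto $F/[F,F]\cong\Z^d$, which is decidable.

Let $k\geq2$ and $d=2$. Given a finitely presented $\K$-algebra $R$, construct $\Sigma$ by Proposition \ref{p:sys}, and then $H$ by Lemma \ref{l:tech}. If $R$ has a nonzero finite module, then $\Sigma$ has a solution in a split representation, so $H$ is not $\bN^k$-dense. If $H$ is not $\bN^k$-dense, then $\Sigma$ has a solution in a nilpotent representation, so $R$ has a nonzero finite module. By Corollary \ref{c:alg}, $\bN^k$-denseness is undecidable.

Now let $\bV$ be as in the second assertion, and take $k=2$. If $R$ has a nonzero finite module, then the witness in Lemma \ref{l:tech}(i) lies in $\bV$, so $H$ is not $\bV$-dense. Otherwise $H$ is $\bN^2$-dense, and hence $\bV$-dense.

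Finally, let $F$ have basis $a,b,x_3,\dots,x_d$. For any pseudovariety, $H$ is dense in $\langle a,b\rangle$ if and only if $\langle H,x_3,\dots,x_d\rangle$ is dense in $F$. One direction follows by restricting homomorphisms to $\langle a,b\rangle$, and the other by retracting $F$ onto it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
We follow the method used for nilpotent groups in \cite{MSW} and for supersolvable groups in \cite{CW}. Let $\mathcal O(H)$ be the set of subgroups whose Stallings graph is a quotient of that of $H$. It is finite and computable. If $K\geq H$ has finite index in $F$, then the image of the graph of $H$ in the graph of $K$ defines a member of $\mathcal O(H)$ that is a free factor of $K$ (see \cite{MSW}).

Let $\bV_p\subseteq\bN^k$ consist of the extensions of $p$-groups by groups in $\bN^{k-1}$, and let $K$ be $\bV_p$-open in $F$. An extension of a $p$-group by a member of $\bV_p$ lies in $\bV_p$, so every subgroup that is open in the pro-$p$ topology of $K$ is $\bV_p$-open in $F$. A free factor of $K$ is a retract of a residually-$p$ group, and so is closed in the pro-$p$ topology of $K$. Hence every $\bV_p$-open subgroup containing $H$ contains an $\bN^k$-closed member of $\mathcal O(H)$.

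Now let $F/N\in\bN^k$. Write $L/N=L_{k-1}(F/N)$, and let $N_p/N$ be the Hall $p'$-subgroup of this nilpotent group. Then $F/N_p\in\bV_p$. Since $(H\cap L)N/N$ is the product of its Sylow subgroups, we have $\bigcap_p(H\cap L)N_p=(H\cap L)N$, and therefore $\bigcap_pHN_p=HN$. The closure of $H$ is the intersection of all such subgroups $HN$. It is thus the intersection of the $\bN^k$-closed members of $\mathcal O(H)$, and is finitely generated by Howson's theorem \cite{How}.

In particular, $H$ is dense if and only if no member of $\mathcal O(H)\setminus\{F\}$ is closed. So an algorithm for (i) would decide denseness, contrary to Theorem \ref{t:main}. So would an algorithm for (ii) or (iii), since $H$ is dense exactly when its closure contains a basis of $F$.

For (iv), take $d=2$ and view Stallings graphs as pairs of partial permutations. We claim that $H$ is not dense if and only if some $K\in\mathcal O(H)\setminus\{F\}$ has a graph that extends as in (iv). If $H$ lies in a proper open subgroup, take the image of the graph of $H$ in its coset graph. Conversely, suppose that the graph of $K$ extends. If it has more than one vertex, Lemma \ref{l:aff} shows that $H$ is not dense. If it has one vertex, then $K$ is a proper free factor, and again $H$ is not dense. So an algorithm for (iv) would also decide denseness.
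\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rank}(ii)]
Given $R$, take $A$ and $\Sigma$ from Proposition \ref{p:sys}. Let $\Gamma$ have generators $A\cup\{\theta_2,\theta_3,t\}$ and the following relations:
\begin{itemize}
\item each element of $A_2\cup\{\theta_2\}$ commutes with each element of $A_3\cup\{\theta_3\}$;
\item $\theta_p\gamma_{p,j}\theta_p^{-1}=\gamma_{p,j}^{5-p}$ for $p=2,3$ and $j=1,2$;
\item $t^7=1$, and $\prod_w(wtw^{-1})^{f_w}=1$ for each $f=\sum_wf_ww\in\Sigma$, where $0\leq f_w\leq6$ and the product is taken in any fixed order.
\end{itemize}
Let $H=\langle A,\theta_2,\theta_3\rangle$.

Suppose that $R$ has a nonzero finite module. Take $M=M_2\otimes M_3$, the solution $v$ and the operators $\theta_p$ from Proposition \ref{p:sys}(ii), and let $t$ act as the translation by $v$. This defines an action of $\Gamma$ through a finite solvable group, in which $H$ fixes $0$ and $t$ does not. So $H$ is not $\bS$-dense.

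Conversely, suppose that $H$ does not map onto some finite solvable quotient $G$ of $\Gamma$. The normal closure $L$ of the image of $t$ in $G$ is then nontrivial. So $M=L/[L,L]$ is a nonzero $\K G$-module, generated by the image $v$ of $t$, and $v$ is a solution of $\Sigma$. Letters of different types commute on $M$. Each $\gamma_{p,j}$ is conjugate in $G$ to its square or to its cube, so its order is not divisible by $6$. By \eqref{e:inv} and Proposition \ref{p:sys}(i), $R$ has a nonzero finite module. Corollary \ref{c:alg} completes the proof.
\end{proof}

Two cases are not settled here. Our results do not decide $\bS$-denseness in free groups; Theorem \ref{t:rank}(ii) shows only that no algorithm for it can extend to all finitely presented groups. Also, the proof of Theorem \ref{t:main} needs three primes, so it says nothing about the pseudovariety of extensions of $q$-groups by $p$-groups, for fixed primes $p\neq q$.

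\end{document}
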